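\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Pp}{Proposition}[section]
\newtheorem{Thm}[Pp]{Theorem}
\newtheorem{Lm}[Pp]{Lemma}
\newtheorem{Cor}[Pp]{Corollary}
\newtheorem*{Hone}{Assumption (H1)}
\newtheorem*{Htwo}{Assumption (H2)}
\newtheorem*{Hthree}{Assumption (H3)}
\newtheorem*{Hfour}{Assumption (H4$'$)}
\theoremstyle{definition}
\newtheorem*{Data}{Data (D)}
\newtheorem{Ex}[Pp]{Example}
\newtheorem{Rm}[Pp]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\dv}{div}

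\begin{document}

\title[Hypocoercivity under one-sided curvature bounds]{Hypocoercivity with optimal rates for the spherical velocity Langevin equation under one-sided curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grothaus and Stilgenbauer proved that the spherical velocity Langevin process (the fiber lay-down process) converges exponentially fast in $L^2$ if $e^{-V}\mathrm{d}x$ satisfies a Poincar\'e inequality and $|\nabla^2V|\le c(1+|\nabla V|)$. In this article we replace the second assumption by a weaker, one-sided one, and we make the rate explicit in all parameters. The new class of potentials contains the old one and all Lipschitz perturbations of semiconvex functions. For every convex potential on $\R^d$ with spectral gap $\Lambda$, the relaxation time at the best noise amplitude equals $\sqrt{d/\Lambda}$ up to universal constants. The auxiliary operator of Dolbeault, Mouhot and Schmeiser can be unbounded for such potentials, so we first weaken the abstract Hilbert space framework. Its new condition is verified by a dimension-free estimate, which comes from Bochner's formula for a localized measure at a lower temperature. Finally, we show that the Poincar\'e inequality is necessary for exponential decay but not sufficient, even if $\nabla^2V\ge-c\,|\nabla V|\,I$.
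\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The hypocoercivity method of Dolbeault, Mouhot and Schmeiser \cite{DMS15} derives exponential decay of a semigroup with generator $L=S-A$, where $S$ is symmetric and $A$ antisymmetric, from four conditions (H1)--(H4). Grothaus and Stilgenbauer \cite{GS14} carried it over to Kolmogorov backward equations and settled the questions of operator domains. The most restrictive condition is (H4), the boundedness of two auxiliary operators. In applications it amounts to an elliptic regularity estimate, and it is responsible for the assumptions on the Hessian of the potential.

In Section \ref{sec:abstract} we replace (H4) by a strictly weaker condition (H4$'$), see \textbf{Theorem \ref{thm:abstract}}. In Section \ref{sec:application} we apply the result to the model studied in \cite{GS14}. This is the Stratonovich equation
\begin{equation}\label{eq:sde}
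\begin{aligned}
\mathrm{d}x_t&=\omega_t\dd t,\\
\mathrm{d}\omega_t&=-\frac1{d-1}(I-\omega_t\otimes\omega_t)\nabla V(x_t)\dd t+\sigma(I-\omega_t\otimes\omega_t)\circ\mathrm{d}W_t
\end{aligned}
\end{equation}
on $\M=\R^d\times\Sp$, where $d\ge2$, $\sigma>0$, $\Sp$ is the unit sphere of $\R^d$ and $W$ is a standard Brownian motion. Its Kolmogorov operator is
\[
L=\omega\cdot\nabla_x-\frac1{d-1}(I-\omega\otimes\omega)\nabla V\cdot\nabla_\omega+\frac{\sigma^2}2\Delta_\Sp .
\]
We write $\nu$ for the uniform probability measure on $\Sp$, $\|\cdot\|_V$ for the norm of $L^2(e^{-V}\mathrm{d}x)$, and
\[
\mu=e^{-V}\mathrm{d}x\otimes\nu,\qquad \mu(g)=\int_\M g\dd\mu,\qquad \gamma=\tfrac12(d-1)\sigma^2 .
\]
Equation \eqref{eq:sde} models fiber lay-down in the production of nonwovens. It has also reappeared as a sampling algorithm, called microcanonical Langevin Monte Carlo \cite{RS24}. There $d$ is large, and the dependence of the rate on $d$ matters.

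Let us describe what is known. By \cite[Theo.~1.1]{GS14}, the semigroup decays exponentially in $L^2(\mu)$ if $V\in C^2(\R^d)$ is bounded from below, $e^{-V}\mathrm{d}x$ satisfies a Poincar\'e inequality, and
\begin{equation}\label{eq:villani}
|\nabla^2V|\le c\,(1+|\nabla V|).
\end{equation}
The case $d=2$ goes back to \cite{DKMS13}. Later work treats a moving conveyor belt \cite{BHM17}, manifolds \cite{GM22} and a Lie group formulation \cite{GH26}. Geometric ergodicity is discussed in \cite{RS24} for bounded Hessians in a periodic setting. To our knowledge, all existing results on exponential decay in $L^2$ for \eqref{eq:sde} bound the Hessian from both sides, and none identifies the order of the rate in $d$ and the spectral gap.

More is known for the classical Langevin equation, whose velocities are Gaussian. There \eqref{eq:villani} has been relaxed to $|\nabla^2V|\le\varepsilon|\nabla V|^2+C_\varepsilon$, which admits singular potentials \cite{CHSG22,CGP26}. Under $\nabla^2V\ge-KI$, Cao, Lu and Wang \cite{CLW23} obtained a rate that is optimal for convex $V$. Fan, Li and Lu \cite{FLL26} recovered it with the method of \cite{DMS15}. The last two results use that $A^2u=v\cdot\nabla^2u\,v$ for functions $u$ of the position, so that Bochner's formula controls $A^2u$. For spherical velocities one has instead
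\begin{equation}\label{eq:AA}
A^2u=\omega\cdot\nabla^2u\,\omega-\frac1{d-1}\big(\nabla V\cdot\nabla u-(\omega\cdot\nabla V)(\omega\cdot\nabla u)\big).
\end{equation}
Convexity does not control the last term. In fact (H4) is false for some convex potentials, see Example \ref{ex:H4fails}.

We use the following conditions.
\begin{itemize}
\item[(C1)] $V:\R^d\to\R$ is locally Lipschitz and $e^{-V}\mathrm{d}x$ is a probability measure.
\item[(C2)] There is $\Lambda>0$ with $\|\nabla u\|_V^2\ge\Lambda\|u-\mu(u)\|_V^2$ for all $u\in C_c^\infty(\R^d)$.
\item[(C3)] There are constants $K,M_1,M_2\ge0$, a decomposition $V=U_0+U_1$ with $U_1$ Lipschitz and $|\nabla U_1|\le M_1$, and a locally Lipschitz vector field $b$ with $|b|\le M_2$ and $\dv b\le K$, such that
\[
\nabla^2U_0\ge-(K+b\cdot\nabla V)\,I\quad\text{in the sense of distributions.}
\]
\end{itemize}
Convex potentials satisfy (C3) with $K=M_1=M_2=0$. Condition \eqref{eq:villani} implies (C3) as well, see Example \ref{ex:C3}. So our main theorem contains \cite[Theo.~1.1]{GS14}.

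\begin{Thm}\label{thm:main}
Let $d\ge2$ and $\sigma>0$. Under \textup{(C1)}, the closure of $(L,C_c^\infty(\M))$ generates a strongly continuous contraction semigroup $(T(t))_{t\ge0}$ on $L^2(\mu)$. If \textup{(C2)} and \textup{(C3)} also hold, then
\[
\|T(t)g-\mu(g)\|_{L^2(\mu)}\le e^{\pi/2-\kappa t}\,\|g-\mu(g)\|_{L^2(\mu)}
\]
for all $g\in L^2(\mu)$ and $t\ge0$, where
\[
\kappa=10^{-8}\,\frac{\gamma\Lambda}{d\gamma^2+R^2},\qquad R^2=\Lambda+K+M_1^2+dM_2^2 .
\]
\end{Thm}

We have not tried to optimize the numerical factor. The second theorem shows in which sense the rate and the assumptions are sharp. Define the relaxation time
\[
\trel=\inf\big\{t\ge0\ \big|\ \|T(t)g\|_{L^2(\mu)}\le e^{-1}\|g\|_{L^2(\mu)}\text{ whenever }\mu(g)=0\big\}.
\]
It is finite exactly when the semigroup decays exponentially.

\begin{Thm}\label{thm:sharp}
Let $d\ge2$. For $V$ satisfying \textup{(C1)}, let $\Lambda_*\ge0$ be the largest constant for which the inequality in \textup{(C2)} holds.
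\begin{itemize}
\item[(i)] One always has $\trel\ge\frac12\max\{d\gamma/\Lambda_*,\sqrt{d/\Lambda_*}\}$. Hence, under \textup{(C3)}, exponential decay is equivalent to the Poincar\'e inequality.
\item[(ii)] Let $V$ be convex. If $\gamma\ge\sqrt{\Lambda_*/d}$, or if $V$ is radial and $\gamma>0$ is arbitrary, then
\[
\frac14\Big(\frac1\gamma+\frac{d\gamma}{\Lambda_*}\Big)\le\trel\le3\cdot10^8\Big(\frac1\gamma+\frac{d\gamma}{\Lambda_*}\Big).
\]
For every convex $V$, $\ \frac12\sqrt{d/\Lambda_*}\le\inf_{\sigma>0}\trel\le6\cdot10^8\sqrt{d/\Lambda_*}$.
\item[(iii)] There is $V\in C^\infty(\R^d)$, bounded from below, which satisfies \textup{(C1)}, \textup{(C2)} and $\nabla^2V\ge-8|\nabla V|\,I$, and for which $\trel=\infty$ for every $\sigma>0$.
\end{itemize}
\end{Thm}

By (iii), one cannot replace (C3) by the lower half of \eqref{eq:villani}.

The idea behind Theorem \ref{thm:main} is as follows. The usual test function $\omega\cdot\nabla u$ is replaced by $e^{-V/(d-1)}\,\omega\cdot\nabla u$, which removes the last term in \eqref{eq:AA}. The factor is natural, since the noiseless dynamics is a time-changed geodesic flow of a conformally flat metric \cite{DM96}. The price is that the elliptic operator one meets is no longer symmetric for the weight in which $\nabla^2u$ must be estimated. The defect is a small multiple of $\Delta u$. It can be absorbed for all $d\ge2$ by a device due to Cordes \cite{Cor56}.

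The resulting estimate is a relative of the weighted Lions inequalities in \cite{CDHMM22,DHHM22}. As in \cite{DHHM22}, we localize to balls. We then glue by two successive conditional expectations, an operation familiar from the proximal sampler \cite{CCSW22}. This yields a resolvent bound on the imaginary axis, and a theorem of Wei \cite{Wei21} converts it into decay. Direct bounds on $L^{-1}$ for hypocoercive operators were given in \cite{BFLS22}. The lower bounds in Theorem \ref{thm:sharp}(i) and (ii) adapt ideas of Eberle and L\"orler \cite{EL24,EL26}; what is new there is the matching upper bound.

In summary, this article contains:
\begin{itemize}
\item An abstract hypocoercivity theorem in which (H4) is strictly weakened, see Section \ref{sec:abstract}.
\item Exponential decay for \eqref{eq:sde} with an explicit rate and no upper bound on the Hessian, see Section \ref{sec:application}. The same proof extends the rate of \cite{CLW23,FLL26} for the classical Langevin equation to the class (C3), up to a numerical factor, see Corollary \ref{cor:langevin}.
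\item The dimension-free a priori estimate behind these results, see Section \ref{sec:apriori}.
\item Matching lower bounds and a counterexample, see Section \ref{sec:sharp}.
\end{itemize}

\section{Extension of the hypocoercivity method to unbounded auxiliary operators}\label{sec:abstract}

\subsection{An auxiliary theorem}
We use the following quantitative version of the Gearhart--Pr\"uss theorem, see \cite[Theo.~1.3]{Wei21}.

\begin{Thm}[Wei]\label{thm:wei}
Let $L$ generate a strongly continuous contraction semigroup on a complex Hilbert space. If $\|(L-i\tau)f\|\ge\kappa\|f\|$ for all $f\in D(L)$ and $\tau\in\R$, then $\|e^{tL}\|\le e^{\pi/2-\kappa t}$ for all $t\ge0$.
\end{Thm}

\subsection{The hypocoercivity method}
The data and the first two assumptions are those of \cite[Sec.~2]{GS14}. All spaces and operators are real to begin with, and we pass to their complexifications without changing notation. The range of an operator is denoted by $\Ran(\cdot)$.

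\begin{Data}
The following is assumed throughout this section.
\begin{itemize}
\item[(D1)] $H=L^2(E,\mu)$ for a probability space $(E,\mu)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$.
\item[(D2)] $(L,D(L))$ generates a strongly continuous semigroup $(T(t))_{t\ge0}$ on $H$.
\item[(D3)] The subspace $D$ is a core for $L$.
\item[(D4)] $L=S-A$ on $D\subset D(S)\cap D(A)$, where $S$ is symmetric and $A$ is closed and antisymmetric.
\item[(D5)] $P$ is an orthogonal projection with $\Ran(P)\subset D(S)$, $SP=0$, $P(D)\subset D(A)$ and $AP(D)\subset D(A)$. We put $P_Sf=Pf+(f,1)$.
\item[(D6)] $(Lf,1)=0$ for $f\in D$.
\item[(D7)] $1\in D(L)$ and $L1=0$.
\end{itemize}
\end{Data}

\begin{Hone}
$PAP=0$ on $D$.
\end{Hone}

\begin{Htwo}
There is $\Lambda_m>0$ with $-(Sf,f)\ge\Lambda_m\|(I-P_S)f\|^2$ for $f\in D$.
\end{Htwo}

\begin{Lm}\label{lm:basic}
Assume \textup{(H1)} and \textup{(H2)}. Let $f\in D(L)$ and $u\in\Ran(P)\cap D(A)$. Then $PAu=0$ and
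\begin{align}
(Lf,u)&=(f,Au)=((I-P)f,Au),\label{eq:conservation}\\
\Lambda_m\|(I-P_S)f\|^2&\le-\operatorname{Re}(Lf,f).\label{eq:dissipation}
\end{align}
Moreover, each $T(t)$ is a contraction, and $\|(I-P_S)g\|\le\|(I-P)g\|$ for $g\in H$.
\end{Lm}

\begin{proof}
For $f\in D$ we have $(PAu,f)=-(u,APf)=-(u,PAPf)=0$, so $PAu=0$. On $D$, \eqref{eq:conservation} follows from $Su=0$, and \eqref{eq:dissipation} from $\operatorname{Re}(Af,f)=0$. Both extend to $D(L)$ by (D3). By \eqref{eq:dissipation}, $L$ is dissipative. The choice $f=1$ in \eqref{eq:dissipation} gives $P1=0$. Hence $P_S$ is an orthogonal projection whose range contains $\Ran(P)$.
\end{proof}

Fix a subspace $\cU\subset\Ran(P)\cap D(A)$.

\begin{Hthree}
There is $\Lambda_M>0$ with $\|Au\|^2\ge\Lambda_M\|u\|^2$ for $u\in\cU$.
\end{Hthree}

The new assumption says that the macroscopic part of an approximate eigenfunction is close to a slowly varying element.

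\begin{Hfour}
There are $N\ge1$ and $s_0\ge\max\{\Lambda_m,\sqrt{\Lambda_M}\}$ with the following property. Given $f\in D$ and $\tau\in\R$, put
\[
s=\max\{s_0,|\tau|\},\qquad\cE=N\big(\|(I-P)f\|+s^{-1}\|(L-i\tau)f\|\big).
\]
Then there is $u\in\cU$ with $\|Pf-u\|\le\cE$ and $\|Au\|\le s\,\cE$.
\end{Hfour}

Let us compare this with \cite{GS14}. There $B$ is the bounded extension of $(I+(AP)^*AP)^{-1}(AP)^*$. In view of Lemma \ref{lm:basic}, conditions (H3) and (H4) of that paper give
\begin{gather}
\|APf\|^2\ge\Lambda_M\|Pf\|^2,\qquad f\in D((AP)^*AP),\label{eq:oldH3}\\
\|BSf\|\le N_1\|(I-P)f\|,\quad\|BA(I-P)f\|\le N_2\|(I-P)f\|,\qquad f\in D.\label{eq:oldH4}
\end{gather}

\begin{Pp}\label{pp:compare}
Assume \textup{(H1)}, \textup{(H2)}, \eqref{eq:oldH3} and \eqref{eq:oldH4}. Then \textup{(H3)} and \textup{(H4$'$)} hold with $\cU=\Ran(P)\cap D(A)$.
\end{Pp}

\begin{proof}
Let $AP=J\Theta$ be the polar decomposition, so that $\Theta^2=(AP)^*AP$ and $B=\Theta(I+\Theta^2)^{-1}J^*$. The operator $\Theta$ vanishes on $\ker P$, and $\Theta\ge\sqrt{\Lambda_M}$ on $\Ran(P)$ by \eqref{eq:oldH3}. This gives (H3) and $\Ran(J^*)\subset\Ran(P)$. Lemma \ref{lm:basic} gives $J^*P=0$. For $f\in D$ and $g=(L-i\tau)f$ we have
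\[
APf=Sf-A(I-P)f-g-i\tau f .
\]
Apply $B$ and then $I+\Theta^{-2}$, the inverse being taken on $\Ran(P)$. We obtain
\[
Pf=(I+\Theta^{-2})\big(BSf-BA(I-P)f\big)+u,\qquad u=-\Theta^{-1}J^*\big(g+i\tau(I-P)f\big).
\]
Here $u\in\cU$ and $\|Au\|=\|\Theta u\|\le\|g\|+|\tau|\,\|(I-P)f\|$. So (H4$'$) holds with $N=\max\{1,(1+\Lambda_M^{-1})(N_1+N_2)\}$.
\end{proof}

Thus the following theorem applies whenever \cite[Theo.~2.18]{GS14} does.

\begin{Thm}\label{thm:abstract}
Assume \textup{(D)}, \textup{(H1)--(H3)} and \textup{(H4$'$)}. Then for all $g\in H$ and $t\ge0$,
\[
\|T(t)g-(g,1)\|\le e^{\pi/2-\kappa_0t}\,\|g-(g,1)\|,\qquad\kappa_0=\frac{\Lambda_m\Lambda_M}{64N^2s_0^2}.
\]
\end{Thm}

\begin{proof}
Let $f\in D$, $\tau\in\R$ and $g=(L-i\tau)f$, and take $s,\cE,u$ from (H4$'$). If $|\tau|\le s_0$, then (H3) gives $\|Pf\|\le(1+s_0\Lambda_M^{-1/2})\,\cE$.

If $|\tau|>s_0$, then $s=|\tau|$. By \eqref{eq:conservation}, $i\tau(Pf,u)=((I-P)f,Au)-(g,u)$. Hence
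\[
\|u\|^2\le|(Pf,u)|+\cE\|u\|\le\|(I-P)f\|\,\cE+s^{-1}\|g\|\|u\|+\cE\|u\|\le2\cE\max\{\cE,\|u\|\}.
\]
So $\|u\|\le2\cE$ and $\|Pf\|\le3\cE$.

Since $\|(I-P)f\|\le\cE$ and $s\ge\Lambda_m$, in both cases
\[
\|f\|\le C\big(\|(I-P)f\|+\Lambda_m^{-1}\|g\|\big),\qquad C=4Ns_0\Lambda_M^{-1/2}\ge4 .
\]
By (D3) this extends to $f\in D(L)$. Now let $f\in D(L)$ with $\|f\|=1$ and $(f,1)=0$, and put $\lambda=\|g\|/\Lambda_m$. Then \eqref{eq:dissipation} gives $\|(I-P)f\|^2\le\lambda$. Thus $1\le C(\sqrt\lambda+\lambda)$, which forces $\lambda\ge1/(4C^2)$, that is, $\|g\|\ge\kappa_0$.

By (D6) and (D7), the semigroup fixes constants and leaves their orthogonal complement invariant. Theorem \ref{thm:wei}, applied on this complement, finishes the proof.
\end{proof}

\section{Hypocoercivity of the spherical velocity Langevin process}\label{sec:application}

From now on (C1) is assumed, $H=L^2(\M,\mu)$ and $D=C_c^\infty(\M)$.

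\subsection{Some notations and formulas}
For matrices, $|Q|$ is the Frobenius norm, $Q:Q'=\sum_{ij}Q_{ij}Q'_{ij}$ and $(\dv Q)_i=\sum_j\partial_jQ_{ij}$. Functions of $x$ are also regarded as functions on $\M$. For $z\in\R^d$ and a real symmetric traceless matrix $Q$ we have the standard formulas
\begin{equation}\label{eq:sphere}
\int_\Sp(z\cdot\omega)^2\dd\nu=\frac{|z|^2}d,\qquad\int_\Sp\omega\cdot Q\omega\dd\nu=0,\qquad\int_\Sp(\omega\cdot Q\omega)^2\dd\nu=\frac{2|Q|^2}{d(d+2)},
\end{equation}
and $\Delta_\Sp\omega=-(d-1)\omega$.

\begin{Lm}\label{lm:moments}
For $f\in D$ put $p=\int_\Sp f\dd\nu$ and $Q=\int_\Sp(d\,\omega\otimes\omega-I)f\dd\nu$. Then
\begin{equation}\label{eq:moment}
\nabla p+\dv Q-\frac d{d-1}\,Q\nabla V=d\int_\Sp\omega\,(L+\gamma)f\dd\nu .
\end{equation}
Moreover, $\|Q\|_V\le\sqrt2\,\|f-p\|$, and $\|\int_\Sp\omega g\dd\nu\|_V\le d^{-1/2}\|g\|$ for every $g\in H$.
\end{Lm}

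\begin{proof}
We may assume that $f$ and $g$ are real. Let $X_z=(I-\omega\otimes\omega)z\cdot\nabla_\omega$ be the spherical gradient of $\omega\mapsto z\cdot\omega$. By Green's formula, $\int X_zF\dd\nu=(d-1)\int(z\cdot\omega)F\dd\nu$ for $F\in C^\infty(\Sp)$. Taking for $F$ the components of $\omega f$ gives
\[
\int_\Sp\omega\,X_zf\dd\nu=\int_\Sp\big((d-1)(z\cdot\omega)\omega-z+(z\cdot\omega)\omega\big)f\dd\nu=Qz .
\]
Also $d\int\omega\,(\omega\cdot\nabla_xf)\dd\nu=\nabla p+\dv Q$ and $\frac{\sigma^2}2\int\omega\,\Delta_\Sp f\dd\nu=-\gamma\int\omega f\dd\nu$. With $z=\nabla V(x)$ this proves \eqref{eq:moment}.

The matrix $Q$ is symmetric and traceless, so $|Q|^2=d\int(\omega\cdot Q\omega)(f-p)\dd\nu$. Both bounds now follow from \eqref{eq:sphere} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The data (D)}
Let $S$, $A$ and $L$ be the closures in $H$ of the operators $\frac{\sigma^2}2\Delta_\Sp$, $\frac{\sigma^2}2\Delta_\Sp-L$ and $L$ defined on $D$. Put $P_Sf=\int_\Sp f\dd\nu$ and $Pf=P_Sf-\mu(f)$. Conditions (D1) and (D3)--(D7) are proved under (C1) alone in \cite[Sec.~3.2]{GS14}, as is the dissipativity of $L$. Cutting off and mollifying shows that every bounded $u\in C^1(\R^d)$ with bounded gradient lies in $D(A)\cap D(L)$, with
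\begin{equation}\label{eq:Au}
Lu=-Au=\omega\cdot\nabla u,\qquad\|Au\|=d^{-1/2}\|\nabla u\|_V .
\end{equation}

Condition (D2) is proved in \cite[Theo.~4.7]{GS14} for potentials bounded from below. A small change of that proof removes the restriction.

\begin{Lm}\label{lm:generation}
Under \textup{(C1)}, $(L,D)$ is essentially m-dissipative on $H$.
\end{Lm}

\begin{proof}
We use \cite[Prop.~4.6]{GS14}: if $V'$ is globally Lipschitz, the corresponding operator $(L',D)$ is essentially m-dissipative on $L^2(e^{-V'}\mathrm{d}x\otimes\nu)$. Denote the norm of this space by $\|\cdot\|'$.

Let $g\in D$ and $\varepsilon>0$. Choose $\eta\in C_c^\infty(\R^d)$ with $0\le\eta\le1$, $\eta g=g$ and $|\nabla\eta|\le\varepsilon$. Choose a globally Lipschitz $V'$ that equals $V$ near the support of $\eta$, and then $f\in D$ with $\|(I-L')f-g\|'\le\varepsilon$. Dissipativity gives $\|f\|'\le\|g\|+\varepsilon$. Therefore
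\[
(I-L)(\eta f)-g=\eta\big((I-L')f-g\big)-(\omega\cdot\nabla\eta)f
\]
has norm at most $\varepsilon(1+\|g\|+\varepsilon)$ in $H$. So $(I-L)(D)$ is dense, and the Lumer--Phillips theorem applies.
\end{proof}

\subsection{The conditions (H1)--(H4$'$)}
Under (C1), conditions (H1) and (H2) hold with $\Lambda_m=\gamma$, see \cite[Sec.~3.3]{GS14}. They express that $\int\omega\dd\nu=0$ and that $-\Delta_\Sp$ has spectral gap $d-1$. We choose
\[
\cU=\{Pu\mid u\in C^1_c(\R^d)\}.
\]
The inequality in (C2) extends to $C_c^1(\R^d)$ by mollification. By \eqref{eq:Au} it gives (H3) with $\Lambda_M=\Lambda/d$. The remaining condition rests on Theorem \ref{thm:apriori}, which is proved separately in Section \ref{sec:apriori}.

\begin{Pp}\label{pp:H4}
Under \textup{(C1)--(C3)}, condition \textup{(H4$'$)} holds with $N=81$ and $s_0^2=\gamma^2+150R^2/d$.
\end{Pp}

\begin{proof}
Clearly $s_0\ge\max\{\Lambda_m,\sqrt{\Lambda_M}\}$. Let $f\in D$, $\tau\in\R$, $g=(L-i\tau)f$ and $s=\max\{s_0,|\tau|\}$. Let $p,Q$ be as in Lemma \ref{lm:moments} and let $h$ be the left side of \eqref{eq:moment}. Then
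\[
h=d\int_\Sp\omega\,\big(g+(\gamma+i\tau)(f-p)\big)\dd\nu,\qquad\text{so}\qquad\|h\|_V\le\sqrt d\,\big(\|g\|+\sqrt2\,s\,\|f-p\|\big).
\]
Apply Theorem \ref{thm:apriori} with $a=1/(d-1)$ and $k=\frac23ds^2\ge100R^2$. Since $13\sqrt{3/2}<16$, it gives $u\in C^1_c(\R^d)$ with
\[
\max\big\{\|p-u\|_V,\ s^{-1}\|Au\|\big\}\le(41+16)\sqrt2\,\|f-p\|+16\,s^{-1}\|g\| .
\]
We have $57\sqrt2<81$, $\|f-p\|\le\|(I-P)f\|$, $\|Pf-Pu\|\le\|p-u\|_V$ and $APu=Au$. So $Pu\in\cU$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Lemma \ref{lm:generation}. Theorem \ref{thm:abstract} gives decay at the rate
\[
\kappa_0=\frac{\gamma\Lambda}{64\cdot81^2\,(d\gamma^2+150R^2)} .
\]
Since $64\cdot81^2\cdot150<10^8$, we have $\kappa_0\ge\kappa$.
\end{proof}

\begin{Ex}\label{ex:C3}
(a) If $V+\frac K2|x|^2$ is the sum of a convex and an $M_1$-Lipschitz function, then (C3) holds with $b=0$.

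(b) Let $V\in C^2(\R^d)$ satisfy \eqref{eq:villani} and put $b=c\,\nabla V/\sqrt{1+|\nabla V|^2}$. Then $b\cdot\nabla V\ge c(|\nabla V|-1)$ and $\dv b\le\sqrt{2d}\,c^2$. So (C3) holds with $U_1=0$, $M_2=c$ and $K=2c+\sqrt{2d}\,c^2$.

(c) Let $F\in C^2(\R^d)$ have a bounded Hessian, with $|\nabla F|\ge c_0>0$ on $\{F>0\}$. Let $V=\chi(F)+\text{const}$, where $\chi\in C^2(\R)$ is convex and vanishes on $(-\infty,0]$. Then $\nabla^2V\ge\chi'(F)\nabla^2F$. So (C3) holds with $b$ a multiple of $\nabla F/\sqrt{1+|\nabla F|^2}$, and with constants independent of $\chi$. This allows arbitrarily steep walls around the region $\{F\le0\}$, which need not be convex.
\end{Ex}

\begin{Ex}\label{ex:H4fails}
We give a convex potential to which the framework of \cite{GS14} does not apply. Let $v$ be even and continuous with $v(0)=0$, and affine with slope $e^{v(j)}$ on $[j,j+1]$ for $j=0,1,\dots$. Then $v$ is convex and
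\begin{equation}\label{eq:vprime}
\int_j^{j+1}(v')^2e^{-v}\dd x_1=1-\exp(-e^{v(j)})\in[\tfrac12,1].
\end{equation}
Write $x=(x_1,x')$ and let $V=v(x_1)+\frac12|x'|^2+\text{const}$. Like every convex potential with (C1), it satisfies (C2), see \cite{BBCG08}. So (H4$'$) holds.

Suppose that \eqref{eq:oldH4} holds. In the notation of Proposition \ref{pp:compare}, $BAP=\Theta^2(I+\Theta^2)^{-1}$ on $D$. Hence $\|BAf\|\le(N_2+1)\|f\|$ for $f\in D$. For $u\in C_c^\infty(\R^d)$ we have $B^*(I+\Theta^2)Pu=Au$, and \eqref{eq:AA} gives $\Theta^2Pu=-PA^2u=-\frac1d(\Delta u-\nabla V\cdot\nabla u)$. By duality,
\[
\|A^2u\|\le(N_2+1)\big\|Pu-\tfrac1d(\Delta u-\nabla V\cdot\nabla u)\big\| .
\]
Take $u=\eta_j(x_1)\zeta(x')$ with a fixed $0\ne\zeta\in C_c^\infty(\R^{d-1})$. Here $\eta_j=1$ on $[-j,j]$, $\eta_j=0$ outside $[-j-1,j+1]$, and the $C^2$-norms of the $\eta_j$ are bounded. By \eqref{eq:vprime}, the right side stays bounded as $j\to\infty$. On $\{|x_1|<j\}$, however, $A^2u$ differs from $\frac1{d-1}v'(x_1)\,\omega_1\,(\omega\cdot\nabla\zeta)$ by a uniformly bounded function. So the left side tends to infinity by \eqref{eq:vprime}, a contradiction.
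\end{Ex}

The proof of Theorem \ref{thm:main} also covers Gaussian velocities. For $V\in C^2$ with $U_1=0$ and $b=0$, the next statement is known with much better constants \cite{FLL26}.

\begin{Cor}\label{cor:langevin}
Let $d\ge2$ and $\gamma>0$, and let $V$ be bounded from below and satisfy \textup{(C1)--(C3)}. Let $\nu$ now be the standard Gaussian measure on $\R^d$, and let
\[
L=v\cdot\nabla_x-\nabla V\cdot\nabla_v+\gamma(\Delta_v-v\cdot\nabla_v)\quad\text{on }C_c^\infty(\R^{2d}).
\]
Then the estimate of Theorem \ref{thm:main} holds with $\kappa=10^{-8}\gamma\Lambda/(\gamma^2+R^2)$.
\end{Cor}

\begin{proof}
For locally Lipschitz potentials bounded from below, (D), (H1) and (H2) with $\Lambda_m=\gamma$ are verified in \cite[Sec.~3]{GS16}. Now $\|Au\|=\|\nabla u\|_V$ for $u\in C_c^1(\R^d)$, so $\Lambda_M=\Lambda$. With $p=\int f\dd\nu$ and $Q=\int(v\otimes v-I)f\dd\nu$, Gaussian integration by parts gives
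\[
\nabla p+\dv Q-Q\nabla V=\int v\,(L+\gamma)f\dd\nu .
\]
Moreover $\|Q\|_V\le\sqrt2\,\|f-p\|$ and $\|\int vg\dd\nu\|_V\le\|g\|$. The proof of Proposition \ref{pp:H4}, with $a=0$ and $k=\frac23s^2$, gives (H4$'$) with $N=81$ and $s_0^2=\gamma^2+150R^2$. Apply Theorem \ref{thm:abstract}.
\end{proof}

\section{A dimension-free a priori estimate}\label{sec:apriori}

In this section we assume (C1) and (C3). We fix $a$ and $k>0$ with
\[
0\le a\le\frac1{d-1},\qquad k\ge100\,(K+M_1^2+dM_2^2),
\]
and put $\alpha=1+a\in[1,2]$ and $\beta=1+2a\in[1,3]$. To localize, we use the probability density
\[
\varphi(z)=\text{const}\cdot\big(1-|z|^2/r^2\big)_+^n,\qquad n=d+4,\qquad r^2=2n/k .
\]
For $|z|<r$ let $\psi=-\log\varphi$ and $q=2n/(r^2-|z|^2)$. Then $\nabla\psi=qz$, and therefore
\begin{equation}\label{eq:psi}
q\ge k,\qquad\nabla^2\psi\ge qI,\qquad|\nabla\psi|\le rq .
\end{equation}
Under $\varphi\dd z$, the variable $t=|z|^2/r^2$ has the beta distribution with parameters $d/2$ and $n+1$. So the mean of $t/(1-t)^2$ is $\frac d2(n+\frac d2)/(n(n-1))$. Since $|\nabla\psi|^2=2nk\,t/(1-t)^2$, radial symmetry gives
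\begin{equation}\label{eq:fisher}
\int\nabla\psi\otimes\nabla\psi\;\varphi\dd z=k\,\frac{n+d/2}{n-1}\,I\le\frac{3k}2\,I .
\end{equation}

\subsection{The local estimate}
Fix $y\in\R^d$ and let $\Omega$ be the open ball of radius $r$ around $y$. In this subsection $\psi$ and $q$ are evaluated at $x-y$. On $\Omega$ we define
\[
\Phi=V+\psi,\qquad w=e^{-\beta\Phi},\qquad G=\Delta-\beta\nabla\Phi\cdot\nabla .
\]
The norms of $L^2(\Omega,e^{-\Phi}\mathrm{d}x)$ and $L^2(\Omega,w\dd x)$ are denoted by $\|\cdot\|_\Phi$ and $\|\cdot\|_w$.

\begin{Lm}\label{lm:bochner}
For all $u\in C_c^\infty(\Omega)$,
\[
\|\nabla^2u\|_w\le\tfrac98\|Gu\|_w,\qquad\sqrt k\,\|\nabla u\|_w\le\tfrac{13}8\|Gu\|_w .
\]
\end{Lm}

\begin{proof}
We may assume that $u$ is real. Put $\xi=\nabla u$, $X=\|Gu\|_w$, $Y=\|\nabla^2u\|_w$ and $Z=\|\sqrt q\,\xi\|_w$. Then $\|\xi\|_w\le k^{-1/2}Z$. For a locally Lipschitz function $F$ on $\Omega$ let
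\[
\cH(F)=-\int\nabla F\cdot\dv(w\,\xi\otimes\xi)\dd x=-\int\nabla F\cdot\big(\nabla^2u\,\xi+(Gu)\,\xi\big)\,w\dd x .
\]
For smooth $F$ this equals $\int\xi\cdot\nabla^2F\,\xi\,w\dd x$. Two integrations by parts give
\[
\int Gu\,\Delta u\,w\dd x=-\int\xi\cdot\nabla\Delta u\,w\dd x=Y^2-\beta\int\nabla\Phi\cdot\nabla^2u\,\xi\,w\dd x .
\]
This yields Bochner's formula in a form that needs only first derivatives of $V$:
\[
X^2=Y^2+\beta\,\cH(\Phi)=Y^2+\beta\big(\cH(\psi)+\cH(U_1)+\cH(U_0)\big).
\]

By \eqref{eq:psi}, $\cH(\psi)\ge Z^2$. Next, $|\cH(U_1)|\le M_1\|\xi\|_w(X+Y)\le0.1\,Z(X+Y)$. Mollifying the inequality in (C3) and passing to the limit gives
\[
\cH(U_0)\ge-\int(K+b\cdot\nabla V)|\xi|^2w\dd x\ge-0.01\,Z^2-\int b\cdot\nabla V\,|\xi|^2w\dd x .
\]
In the last integral we write $\nabla V=\nabla\Phi-\nabla\psi$ and integrate by parts:
\begin{align*}
\beta\int b\cdot\nabla V\,|\xi|^2w\dd x&=\int\big(|\xi|^2\dv b+2\,b\cdot\nabla^2u\,\xi-\beta\,b\cdot\nabla\psi\,|\xi|^2\big)w\dd x\\
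&\le0.01\,Z^2+0.15\,YZ+0.25\,\beta Z^2 .
\end{align*}
Here we used \eqref{eq:psi}, $2M_2k^{-1/2}\le0.2/\sqrt d\le0.15$ and $M_2r\le0.1\sqrt{2n/d}\le0.25$. Altogether,
\[
X^2\ge Y^2+0.73\,\beta Z^2-0.1\,\beta Z(X+Y)-0.15\,YZ .
\]
Since $\beta\le3$, Young's inequality gives
\[
0.1\,\beta Z(X+Y)\le0.2\,\beta Z^2+0.075\,(X^2+Y^2),\qquad0.15\,YZ\le0.1\,Z^2+0.06\,Y^2 .
\]
Hence $1.075\,X^2\ge0.865\,Y^2+0.43\,Z^2$. Thus $Y^2\le1.25\,X^2$ and $Z^2\le2.5\,X^2$, and both claims follow.
\end{proof}

\begin{Pp}\label{pp:local}
Let the function $p$ and the matrix field $Q$ be smooth on $\R^d$, and put $h_y=\nabla p+\dv Q-\alpha Q\nabla\Phi$ on $\Omega$. Then
\[
\inf_{c\in\mathbb C}\|p-c\|_\Phi\le9\,\|Q\|_\Phi+13\,k^{-1/2}\|h_y\|_\Phi .
\]
\end{Pp}

\begin{proof}
Subtracting a constant from $p$ does not change $h_y$. So we may assume $\int_\Omega p\,e^{-\alpha\Phi}\dd x=0$. Then $\tilde p=p\,e^{a\Phi}$ satisfies $\int_\Omega\tilde p\,w\dd x=0$ and $\|\tilde p\|_w=\|p\|_\Phi<\infty$. By Lemma \ref{lm:liouville} in the Appendix, $\tilde p$ lies in the closure of $G(C_c^\infty(\Omega))$ in $L^2(\Omega,w\dd x)$. Since $\tilde p\,w=p\,e^{-\alpha\Phi}$, it follows that
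\begin{equation}\label{eq:duality}
\|p\|_\Phi=\sup\Big\{\Big|\int p\,Gu\,e^{-\alpha\Phi}\dd x\Big|\ :\ u\in C_c^\infty(\Omega),\ \|Gu\|_w\le1\Big\}.
\end{equation}

Let $u$ be as in \eqref{eq:duality}. Since $e^{-\alpha\Phi}h_y=e^{-\alpha\Phi}\nabla p+\dv(e^{-\alpha\Phi}Q)$, we have
\[
\int h_y\cdot\nabla u\,e^{-\alpha\Phi}\dd x=-\int\big(p\,(\Delta u-\alpha\nabla\Phi\cdot\nabla u)+Q:\nabla^2u\big)e^{-\alpha\Phi}\dd x .
\]
Moreover $\Delta u-\alpha\nabla\Phi\cdot\nabla u=\frac\alpha\beta Gu+\frac a\beta\Delta u$. Therefore
\[
\frac\alpha\beta\int p\,Gu\,e^{-\alpha\Phi}\dd x=-\int\Big(\frac a\beta\,p\,\Delta u+Q:\nabla^2u+h_y\cdot\nabla u\Big)e^{-\alpha\Phi}\dd x .
\]
Now $e^{-\alpha\Phi}=e^{-\Phi/2}w^{1/2}$ and $|\Delta u|\le\sqrt d\,|\nabla^2u|$. The Cauchy--Schwarz inequality, Lemma \ref{lm:bochner} and \eqref{eq:duality} give
\[
\frac{8\alpha-9a\sqrt d}\beta\,\|p\|_\Phi\le9\,\|Q\|_\Phi+13\,k^{-1/2}\|h_y\|_\Phi .
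\]
The factor on the left is at least $1$ if and only if $a(9\sqrt d-6)\le7$. This holds because $a\le1/(d-1)$ and $7d-9\sqrt d-1\ge0$ for $d\ge2$.
\end{proof}

\subsection{The global estimate}
We now integrate over the center of the ball.

\begin{Thm}\label{thm:apriori}
Assume \textup{(C1)} and \textup{(C3)}, and let $a$ and $k$ be as above. Let $p\in C_c^\infty(\R^d;\mathbb C)$, $Q\in C_c^\infty(\R^d;\mathbb C^{d\times d})$ and
\[
h=\nabla p+\dv Q-(1+a)\,Q\nabla V .
\]
Then there is $u\in C_c^1(\R^d)$ with
\[
\max\Big\{\|p-u\|_V,\ \sqrt{\tfrac2{3k}}\,\|\nabla u\|_V\Big\}\le41\,\|Q\|_V+13\,k^{-1/2}\|h\|_V .
\]
\end{Thm}

\begin{proof}
Let $m(y)$ be the average of $p$ with respect to $\varphi(x-y)e^{-V(x)}\mathrm{d}x$. The function $m$ is continuous with compact support, and $c=m(y)$ attains the infimum in Proposition \ref{pp:local}. Put
\[
\mathcal N^2=\iint|p(x)-m(y)|^2\,\varphi(x-y)\,e^{-V(x)}\dd x\dd y .
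\]
We have $h_y=h-\alpha Q\nabla\psi(\cdot-y)$. Take the $L^2(\mathrm{d}y)$-norm of the inequality in Proposition \ref{pp:local}. Fubini's theorem and \eqref{eq:fisher} give
\[
\mathcal N\le9\|Q\|_V+13k^{-1/2}\Big(\|h\|_V+2\sqrt{\tfrac{3k}2}\,\|Q\|_V\Big)\le41\|Q\|_V+13k^{-1/2}\|h\|_V .
\]

Let $u=\varphi*m\in C_c^1(\R^d)$. By Jensen's inequality, $\|p-u\|_V\le\mathcal N$. Since $\int\nabla\varphi\dd z=0$,
\[
\nabla u(x)=\int\big(p(x)-m(y)\big)\nabla\psi(x-y)\,\varphi(x-y)\dd y .
\]
Pair this with a unit vector and use the Cauchy--Schwarz inequality and \eqref{eq:fisher}. This gives
\[
|\nabla u(x)|^2\le\frac{3k}2\int|p(x)-m(y)|^2\varphi(x-y)\dd y .
\]
Hence $\|\nabla u\|_V^2\le\frac{3k}2\mathcal N^2$.
\end{proof}

\section{Optimality of the rate and of the assumptions}\label{sec:sharp}

We return to the setting of Section \ref{sec:application}, with spherical velocities, and assume only (C1).

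\subsection{Lower bounds for the relaxation time}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
We may assume $\trel<\infty$. Let $0\ne u\in C_c^\infty(\R^d)$ be real and put $f=\int_0^\infty T(t)Pu\dd t$. Then $f\in D(L)$, $\mu(f)=0$, $-Lf=Pu$ and
\[
\|f\|\le\trel\sum_{j\ge0}e^{-j}\,\|Pu\|\le2\trel\|Pu\| .
\]
By \eqref{eq:dissipation}, $\gamma\|(I-P)f\|^2\le\|Pu\|\|f\|$. So \eqref{eq:conservation} and \eqref{eq:Au} give
\[
\|Pu\|^4\le\|(I-P)f\|^2\|Au\|^2\le\min\Big\{4\trel^2,\frac{2\trel}\gamma\Big\}\,\|Pu\|^2\,\frac{\|\nabla u\|_V^2}d .
\]
Thus $\Lambda_*\ge d/\min\{4\trel^2,2\trel/\gamma\}$, which is the asserted bound. The equivalence now follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
For convex $V$ we have $\Lambda_*>0$ by \cite{BBCG08}, and Theorem \ref{thm:main} applies with $R^2=\Lambda=\Lambda_*$. It gives $\trel\le(1+\pi/2)/\kappa$, which implies the upper bound for every $\gamma$. If $\gamma\ge\sqrt{\Lambda_*/d}$, then $1/\gamma\le d\gamma/\Lambda_*$, and the lower bound follows from (i). The statement on the infimum follows from (i) and the choice $\gamma=\sqrt{\Lambda_*/d}$.

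For radial $V$ it remains to show $\trel\ge1/\gamma$. Let $O\ne0$ be a real antisymmetric matrix and put $\zeta=e^{-V/(d-1)}\,\omega\cdot Ox$. Then $\zeta\in H$, because $V$ grows at least linearly, and $\mu(\zeta)=0$. Integrate \eqref{eq:moment} against the vector field $e^{-dV/(d-1)}Ox$. This field is divergence free and $Q:O=0$, so the left side contributes zero. Hence $((L+\gamma)f,\zeta)=0$ for $f\in D$, and then for $f\in D(L)$. It follows that $T(t)^*\zeta=e^{-\gamma t}\zeta$, so $\trel\ge1/\gamma$.
\end{proof}

\subsection{The Poincar\'e inequality is not sufficient}
Since the particle has speed one, exponential decay forces an isoperimetric inequality of Cheeger type. The argument is modeled on Ledoux's proof of Buser's inequality \cite{Led94}.

\begin{Pp}\label{pp:cheeger}
Assume $\trel<\infty$. Then every $u\in C^1(\R^d)$ with $0\le u\le1$ and bounded gradient satisfies
\[
\|u-\mu(u)\|_V^2\le\frac{2\trel}{\sqrt d}\int|\nabla u|\,e^{-V}\dd x .
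\]
\end{Pp}

\begin{proof}
Let $\chi\in C^\infty(\R)$ be convex with bounded $\chi''$, zero on $[-1,1]$ and positive elsewhere. For real $f\in D$ we have $(Af,\chi'(f))=\mu(A(\chi\circ f))=0$ and $(Sf,\chi'(f))\le0$. So $(Lf,\chi'(f))\le0$. This extends to real $f\in D(L)$, because $\chi'$ is Lipschitz. Hence $t\mapsto\mu(\chi(T(t)u))$ is nonincreasing, and so $|T(t)u|\le1$. By \eqref{eq:conservation} and \eqref{eq:sphere},
\[
(Pu-T(t)Pu,Pu)=-\int_0^t(T(s)u,Au)\dd s\le t\,\|Au\|_{L^1(\mu)}\le\frac t{\sqrt d}\int|\nabla u|\,e^{-V}\dd x .
\]
For $t=\trel$ the left side is at least $(1-e^{-1})\|Pu\|^2$.
\end{proof}

We also need Muckenhoupt's inequality \cite{Muc72}. For a continuous weight $\ell>0$ and $g\in C^1([0,\infty))$ it reads
\begin{equation}\label{eq:muck}
\int_0^\infty|g-g(0)|^2\ell\dd y\le4\,\sup_{y>0}\Big(\int_y^\infty\ell\int_0^y\frac1\ell\Big)\int_0^\infty|g'|^2\ell\dd y .
\end{equation}

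\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
We construct a planar channel with a sequence of narrow necks. For $y\in\R$ put
\[
\theta(y)=\frac{\sin^2y}{1+\cosh y\,\sin^2y},\qquad m(y)=\cosh2y,\qquad\ell=\theta+\frac1m .
\]
Let $\chi\in C^\infty(\R)$ be convex with $\chi=0$ on $(-\infty,1]$ and $\chi'=1$ on $[2,\infty)$. For $x=(y,z,x')\in\R\times\R\times\R^{d-2}$ define
\[
F=m(y)\big(|z|-\theta(y)\big),\qquad V_2(y,z)=\chi(F),\qquad V=V_2+\tfrac12|x'|^2+\text{const}.
\]
The function $V_2$ is nonnegative and vanishes for $|z|\le\ell(y)$. In particular it is smooth. Below, $c$ and $C$ are positive constants.

\emph{The Hessian bound.} We have $\theta=\theta_1\theta_2/(\theta_1+\theta_2)$ with $\theta_1=1/\cosh y$ and $\theta_2=\sin^2y$. This expression is concave in $(\theta_1,\theta_2)$. Its partial derivatives are nonnegative with sum at most $1$. Since $|\theta_i'|\le1$ and $\theta_i''\le2$, we get $|\theta'|\le1$ and $\theta''\le2$. Also $m''\ge0$ and $|m'|\le2m$. So on $\{F>0\}$,
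\[
F_{yy}=m''(|z|-\theta)-2m'\theta'-m\theta''\ge-6m,\qquad|F_{yz}|\le2m,\qquad F_{zz}=0 .
\]
Thus $\nabla^2V_2\ge-8m\chi'(F)\,I=-8|\partial_zV_2|\,I$, and hence $\nabla^2V\ge-8|\nabla V|\,I$.

\emph{The Poincar\'e inequality.} We have $\frac12\min\{\theta_1,\theta_2\}\le\theta\le\theta_1$, $\ell\le\min\{2,4e^{-|y|}\}$ and $|\ell'|\le3$. On $[0,\infty)$ the function $V_2(y,\cdot)$ is nondecreasing, with slope $m$ beyond $\theta+2/m$. Hence
\begin{equation}\label{eq:tail}
\int_z^\infty e^{-V_2(y,z')}\dd z'\le3\ell(y)\,e^{-V_2(y,z)}\quad(z\ge0),\qquad2\ell\le\int_\R e^{-V_2}\dd z\le6\ell .
\end{equation}
In particular the constant in $V$ can be chosen so that (C1) holds.

Let $f\in C_c^\infty(\R^2)$ be real. An integration by parts in $z$, \eqref{eq:tail} and the Cauchy--Schwarz inequality give
\[
\int|f-f(y,0)|^2e^{-V_2}\dd z\le36\,\ell^2\int|\partial_zf|^2e^{-V_2}\dd z .
\]
Put $\bar f(y)=\frac12\int_{-1}^1f(y,t\ell(y))\dd t$. By Jensen's inequality,
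\[
2\ell\,|\bar f-f(y,0)|^2\le\int_{-\ell}^\ell|f-f(y,0)|^2\dd z,\qquad\ell\,|\bar f'|^2\le5\int_{-\ell}^\ell|\nabla f|^2\dd z .
\]
Combining these estimates with \eqref{eq:tail}, we obtain
\begin{equation}\label{eq:fibre}
\iint|f-\bar f|^2e^{-V_2}\dd z\dd y+\int|\bar f'|^2\ell\dd y\le C\iint|\nabla f|^2e^{-V_2}\dd z\dd y .
\end{equation}
Next, $1/\ell\le2\cosh y+2/(\sin^2y+1/m)$. For integers $j\ge0$ and $|y-j\pi|\le\pi/2$ we have $\sin^2y+1/m\ge c\,((y-j\pi)^2+e^{-2j\pi})$. So the integral of $1/\ell$ over this interval is at most $Ce^{j\pi}$. Thus $\int_0^y1/\ell\le Ce^y$, and the supremum in \eqref{eq:muck} is finite. As $\ell$ is even,
\[
\int|\bar f-\bar f(0)|^2\ell\dd y\le C\int|\bar f'|^2\ell\dd y .
\]
Together with \eqref{eq:tail} and \eqref{eq:fibre}, this proves the Poincar\'e inequality for $V_2$. It passes to the product with a Gaussian measure, so (C2) holds.

\emph{Failure of exponential decay.} Suppose $\trel<\infty$. In Proposition \ref{pp:cheeger} let $u=u(y)$ approximate the indicator function of $\{y>j\pi\}$, $j\ge1$. By \eqref{eq:tail} and the lower bound on $\theta$, this set has measure between $ce^{-j\pi}$ and $\frac12$. Since $\theta(j\pi)=0$, the marginal density of $y$ at $j\pi$ is at most $Ce^{-2j\pi}$. Hence $e^{-j\pi}\le C\,\trel\,e^{-2j\pi}$ for all $j$, which is impossible.
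\end{proof}

\begin{Rm}
For $\gamma=R/\sqrt d$, Theorem \ref{thm:main} gives $\trel\le6\cdot10^8\sqrt d\,R/\Lambda$. This order cannot be improved in the nonconvex regime $\Lambda\ll R^2$ either. Indeed, let $V=\big||x_1|-\lambda\big|+\frac12(x_2^2+\dots+x_d^2)+\text{const}$ with $\lambda\ge1$. Then (C3) holds with $M_1=1$ and $K=M_2=0$. By \eqref{eq:muck}, (C2) holds with $\Lambda=e^{-\lambda}/8$, so $R^2\le2$. Proposition \ref{pp:cheeger}, applied to approximations of the indicator function of $\{x_1>0\}$, gives $\trel\ge\sqrt d\,e^\lambda/4=\sqrt d/(32\Lambda)$ for every $\sigma$.
\end{Rm}

\section{Appendix}

Here we prove the density statement used in Proposition \ref{pp:local}, in the notation of Section \ref{sec:apriori}. The proof combines Hardy's inequality with an Agmon-type estimate. This is a standard route to essential selfadjointness on bounded domains, see for instance \cite{NN09}. We include it because $V$ is only Lipschitz on $\Omega$.

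\begin{Lm}\label{lm:liouville}
The orthogonal complement of $G(C_c^\infty(\Omega))$ in $L^2(\Omega,w\dd x)$ consists of the constant functions.
\end{Lm}

\begin{proof}
Constants clearly belong to the complement. Put $\delta=(r^2-|x-y|^2)/(2r)$. Then $|\nabla\delta|^2=1-2\delta/r$ and $w=\text{const}\cdot\delta^{\beta n}e^{-\beta V}$, where $\beta n\ge6$. Let $f\in H^1(\Omega)$ be real with compact support. Expand $\int|\nabla f+2f\nabla\delta/\delta|^2w\dd x\ge0$ and integrate the mixed term by parts. Since $\nabla V$ and $\Delta\delta$ are bounded on $\Omega$, we get
\begin{equation}\label{eq:hardy}
\|\nabla f\|_w^2\ge\int\Big((2\beta n-6)\frac{|\nabla\delta|^2}{\delta^2}-\frac C\delta\Big)f^2w\dd x\ge2\,\|f/\delta\|_w^2-C'\|f\|_w^2 .
\end{equation}

Let $g$ be a real element of the complement. Then $\Delta(gw)=-\beta\dv(gw\nabla\Phi)$ belongs to $H^{-1}_{\mathrm{loc}}(\Omega)$. So $gw$, and hence $g$, lies in $H^1_{\mathrm{loc}}(\Omega)$. It follows that $\int\nabla g\cdot\nabla f\,w\dd x=0$ for all $f$ as above. With $f=\eta^2g$, where $\eta$ is Lipschitz with compact support in $\Omega$, this gives
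\begin{equation}\label{eq:agmon}
\|\nabla(\eta g)\|_w=\|g\nabla\eta\|_w .
\end{equation}
Take $\eta=\min\{1,(\delta-\varepsilon')_+/\varepsilon\}$, let $\varepsilon'\downarrow0$, and put $I_\varepsilon=\varepsilon^{-2}\int_{\{\delta\le\varepsilon\}}g^2w\dd x$. From \eqref{eq:hardy}, \eqref{eq:agmon} and Fatou's lemma we obtain
\[
2I_\varepsilon+2\int_{\{\delta>\varepsilon\}}\frac{g^2}{\delta^2}\,w\dd x\le I_\varepsilon+C'\|g\|_w^2,\qquad\int_{\{\delta>2\varepsilon\}}|\nabla g|^2w\dd x\le I_\varepsilon .
\]
The first inequality shows $\|g/\delta\|_w<\infty$, and therefore $I_\varepsilon\to0$ as $\varepsilon\to0$. The second then gives $\nabla g=0$.
\end{proof}

\end{document}
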